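\documentclass[aps,eqsecnum,amsmath,amssymb,preprint]{revtex4}

\begin{document}

\title{Pion Photoproduction Amplitude Relations with $O(1/N_c^4)$ Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known large $N_c$ relations among pion photoproduction multipoles have $O(1/N_c)$ corrections for the isovector photon, and at best $O(1/N_c^2)$ corrections for the isoscalar photon. We study them with the pion mass and energy counted as being of the order of the $\Delta$-$N$ splitting, as is appropriate from threshold through the $\Delta(1232)$. Two $P$-wave relations then fail at leading order, but their sum, $M_{1+}^{1/2}=M_{1-}^{3/2}$, has corrections only at relative $O(1/N_c^4)$. The cause is a symmetry that exchanges spin with isospin. We show that it survives all pion loops, recoil effects, nonlinear chiral interactions, and contact terms below that order. The isovector relations with $L\ge3$ also improve to $O(1/N_c^4)$. Published threshold multipoles satisfy the $P$-wave relation to within their rounding errors.
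\end{abstract}

\maketitle

\section{Introduction \label{sec:intro}}

Cohen, Dakin, Lebed, and Martin~\cite{CDLM} used the $1/N_c$ expansion of QCD to obtain linear relations among the multipole amplitudes for $\gamma N\to\pi N$. Their tool was the $I_t=J_t$ rule~\cite{MM,KM}, by which the $t$-channel exchange of isospin $I_t$ and spin $J_t$ costs a factor $N_c^{-|I_t-J_t|}$. All of their relations for the dominant, isovector part of the photon have $O(1/N_c)$ corrections. One further relation has $O(1/N_c^2)$ corrections, but it involves only the small isoscalar part. The same accuracy was later reached for electroproduction~\cite{LY}, and we know of no large $N_c$ relation of higher order among the multipoles of either process. The rule itself cannot supply one, since a nucleon admits only $I_t,J_t\le1$. A similar obstruction was noted for $\pi N$ scattering in Ref.~\cite{CDLN}.

These analyses let $N_c\to\infty$ at fixed pion mass $m_\pi$ and energy $\omega$, so that the splitting $\delta\equiv m_\Delta-m_N$ becomes negligible compared with both. In nature $\delta\simeq2m_\pi$, and the $\Delta(1232)$ visibly spoils the $P$-wave relation for neutral pions~\cite{CDLM}. A limit better suited to this energy region is
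\begin{equation}
m_\pi\sim\omega\sim\delta\sim\xi\equiv1/N_c \label{xi}
\end{equation}
in units of a hadronic scale. This is the $\xi$ expansion of Calle Cord\'on and Goity~\cite{CG}. Our main result is that, in this limit, the isovector magnetic dipole amplitudes in the $P_{13}$ and $P_{31}$ channels obey
\begin{equation}
M_{1+}^{1/2}=M_{1-}^{3/2}+O(1/N_c^4). \label{main}
\end{equation}
Orders are always quoted relative to the leading amplitude, and up to logarithms. Each side of Eq.~(\ref{main}) is $O(1)$.

The equality of these two channels has a long history. It holds in the static model of Chew and Low~\cite{ChewLow,CGLN}, which treats spin and isospin alike, and at leading order in $1/N_c$ in soliton models~\cite{ES} and in QCD~\cite{CDLM}. The closest result beyond leading order is due to Cohen and Lebed~\cite{CL}. They found that the difference of the $P_{13}$ and $P_{31}$ $\pi N$ scattering volumes, computed from tree graphs at threshold, is suppressed in both the chiral and $1/N_c$ expansions. Their Eq.~(20) is of relative order $\xi^4$ in the present counting. Photoproduction multipoles have also been computed to one loop in chiral perturbation theory~\cite{BKM,FHLU}.

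What is new here is that QCD preserves the equality in photoproduction through three subleading orders, at all energies obeying Eq.~(\ref{xi}). These orders contain graphs with up to three loops. They also contain recoil, $S$-wave rescattering, $\pi\pi$ interactions, and unknown contact terms, which are absent from the static model and do not share its symmetry in general. We treat all of these in Sec.~\ref{sec:derive}. In Sec.~\ref{sec:lin} we obtain Eq.~(\ref{main}), show that it is optimal, and reexamine the remaining relations of Ref.~\cite{CDLM}. A comparison with published multipoles appears in Sec.~\ref{sec:exp}, and Sec.~\ref{sec:concl} concludes. The Appendix checks the cancellations against known one-loop formulas.

We work with two flavors and exact isospin, to first order in $e$. Our assumptions are those of the standard effective theory~\cite{Jenkins,CG}:

(i) The light states are the pions and the tower of baryons with equal spin and isospin $R=\frac12,\frac32,\ldots$. All other hadrons, including the flavor-singlet pseudoscalar, count as heavy. The interactions are the most general local ones allowed by chiral, gauge, and discrete symmetries. One has $F_\pi\sim N_c^{1/2}$ and $m_N\sim N_c$.

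(ii) A vertex on a baryon at rest, which we call {\it static}, is a spin-flavor operator ${\cal O}$ multiplying $n$ factors of $\pi/F_\pi$ and $d$ small factors. Each derivative or photon field adds 1 to $d$, and each $m_\pi^2$ adds 2. The operator is $N_c$ times a polynomial in $G^{ia}/N_c$, $S^i/N_c$, and $I^a/N_c$, where $G$, $S$, and $I$ generate spin-flavor SU(4). In the reduced operator basis~\cite{DJM,KM}, a term of spin $j$ and isospin $t$ that contains $r$ factors of $S$ or $I$ has matrix elements of order $N_c^{-\nu}$, with integer $\nu$ and
\begin{equation}
\nu\ge r-1,\qquad r\ge|j-t|. \label{rule}
\end{equation}
Purely mesonic vertices have $\nu\ge-1$.

(iii) By Lorentz invariance, the baryon momentum ${\bf p}$ enters only through the kinetic energy and through boosts of the static vertices by the velocity ${\bf p}/m_N$~\cite{LM}. Vertices containing ${\bf p}$ are called {\it recoil} vertices.

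We shall also use the product $\Theta$ of time reversal and an isospin rotation by $\pi$ about the 2 axis. It reverses $S^i$, $I^a$, and time derivatives. It leaves unchanged $G^{ia}$, $\pi^a$, and the isovector vector potential $A^{ia}$. A Hermitian vertex without time derivatives therefore has even $r$.

To count orders, rescale lengths and times by $1/\xi$ and the fields $\pi$ and $A$ by $\xi$. The free action is unchanged, and each vertex acquires a factor $\xi^w$, with {\it weight}
\begin{equation}
w=\nu+d-1+\tfrac32n\quad({\rm static}),\qquad
w=\nu+d-4+\tfrac32n\quad({\rm mesonic}). \label{weight}
\end{equation}
The kinetic energy has weight 2, and each factor ${\bf p}/m_N$ from a boost adds 2. The weight $W$ of a graph is the sum over its vertices; this is the counting of Ref.~\cite{CG} in another form. No weight is negative. The leading graphs, such as the Kroll-Ruderman term, have $W=\frac12$, so a general graph has relative order $\xi^{W-1/2}$.

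\section{Derivation \label{sec:derive}}

We consider an isovector photon with momentum ${\bf k}$ and transverse polarization $\boldsymbol{\epsilon}$ in the c.m.\ frame, with $A^0=0$. The magnetic dipole (M1) amplitude is the projection of the dependence on $\hat{\bf k}$ and $\boldsymbol{\epsilon}$ onto ${\bf h}\equiv\hat{\bf k}\times\boldsymbol{\epsilon}$. The outgoing pion is then in a $P$ wave.

By $G$ parity, mesonic vertices have even $n$. Every graph thus has a baryon vertex with odd $n$, whose weight is at least $\frac12$, and $W$ is half-integral. To establish Eq.~(\ref{main}) we must treat all graphs with
\begin{equation}
W\le\tfrac72. \label{bound}
\end{equation}

We first list the vertices with $w\le\frac32$. A static one has either $n=0$ and $\nu+d\le2$, or $n=1$ and $\nu+d\le1$. In the cases $(n,d)=(0,3)$ and $(1,2)$ one has $r=0$, while parity requires one time derivative, so $\Theta$ forbids them. With gauge invariance, what remains is the Hamiltonian
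\begin{equation}
H_0=H_\pi+m({\bf S}^2)-g^{ia}(D^i\pi)^a-\mu^{ia}B^{ia}. \label{H0}
\end{equation}
Here $H_\pi$ describes free pions minimally coupled to the photon, $m({\bf S}^2)$ gives the baryon masses, and $D^i$ is the covariant gradient. The fields in the last two terms are taken at the baryon position ${\bf x}_B$. The operators $g^{ia}$ and $\mu^{ia}$ have $j=t=1$, and we need nothing about their reduced matrix elements. The photon appears in three vertices: the pion current, the seagull contained in $D^i\pi$, and the magnetic moment.

A graph obeying Eq.~(\ref{bound}) has at most one recoil vertex. If it has one, its other vertices have total weight at most $\frac32$ and come from $H_0$. The recoil vertex is the kinetic energy, or the first-order boost of $H_0$ or of the charge coupling $A^{0a}I^a$. It is therefore a term of
\begin{equation}
H_1=\frac{1}{2m_N}\Bigl[{\bf p}^2+c_1\{p^i,g^{ia}\Pi^a\}
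+c_2\{p^i,A^{ia}\}I^a+c_3\,\epsilon^{ijk}\mu^{ia}\{p^j,E^{ka}\}\Bigr], \label{H1}
\end{equation}
where $\Pi^a$ is conjugate to $\pi^a$. The values of the numbers $c_i$ play no role. Terms of order $1/m_N$ that do not contain ${\bf p}$ are counted among the static vertices.

We next remove ${\bf x}_B$ by the Lee-Low-Pines transformation $\exp(i{\bf x}_B\cdot{\bf P}_\pi)$~\cite{LLP}, where ${\bf P}_\pi$ is the momentum operator of the pion field. The baryon then sits at the origin, and
\begin{equation}
{\bf p}\to-{\bf k}-{\bf P}_\pi\quad\mbox{before photon absorption},\qquad
{\bf p}\to-{\bf P}_\pi\quad\mbox{after}. \label{LLPeq}
\end{equation}
We expand the pion field in partial waves $L$ about the origin and use time-ordered perturbation theory, with the baryon masses kept in the energy denominators. Loops are regulated dimensionally, the extra momentum components being rotational scalars~\cite{reg}. Counterterms are among the vertices already admitted.

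The argument rests on a property of $3j$ symbols. Call a representation $(j,t)$ of spin and isospin {\it diagonal} if $j=t$. The baryons $(R,R)$, a $P$-wave pion $(1,1)$, and an isovector M1 photon $(1,1)$ are all diagonal. Call a tensor on diagonal representations {\it symmetric} if it is unchanged when the spin and isospin indices of all of them are interchanged at once. An invariant tensor on three diagonal representations is a multiple of
\begin{equation}
\begin{pmatrix}j_1&j_2&j_3\\ m_1&m_2&m_3\end{pmatrix}
\begin{pmatrix}j_1&j_2&j_3\\ a_1&a_2&a_3\end{pmatrix}, \label{3j}
\end{equation}
where $m_i$ and $a_i$ are the spin and isospin projections. It is therefore symmetric. Setting some $j_i=0$ covers fewer than three representations. By the Wigner-Eckart theorem, the matrix elements of any diagonal operator between baryon states have this form. Finally, contractions of symmetric tensors are symmetric.

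Now fix, in a given graph, the magnitude of every pion momentum, every $L$, and every $R$. The energy denominators depend on nothing else. Group the vertices into {\it clusters}, keeping all dependence on $\hat{\bf k}$ and $\boldsymbol{\epsilon}$ within one cluster. The {\it legs} of a cluster are the pion lines that leave it, the baryon operators of its vertices, and the photon if it is present. After the M1 projection and the sum over projections on its internal lines, a cluster is an invariant tensor in its legs. We obtain the following criterion:
\begin{quote}
If the vertices can be grouped so that each cluster has at most three legs, all diagonal, then the graph is symmetric.
\end{quote}
Four legs would not suffice, as the tensor $\delta^{ij}\delta^{kl}\delta^{ac}\delta^{bd}$ on the legs $ia$, $jb$, $kc$, $ld$ shows. We now verify the criterion for every graph obeying Eq.~(\ref{bound}).

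In cases (a)--(c) there is no recoil vertex, so the M1 projection acts on the photon vertex alone. This has two consequences. An M1 vector potential vanishes at the origin, so it needs a gradient in any static vertex, and the seagull drops out. Also, every mesonic two-pion vertex conserves $L$, because an M1 photon requires $|L-L'|\le1$ with $L-L'$ even.

(a) {\it All static vertices have $n\le1$ and all mesonic vertices have $n=2$.} For $n=0$, the operator is $(0,0)$ without the photon and $(1,1)$ with it. For $n=1$, parity makes $L$ odd. Without the photon the operator is $(L,1)$ and $d\ge L$. If $L\ge3$, Eq.~(\ref{rule}) gives $\nu\ge1$ and hence $w\ge\frac92$. Thus $L=1$.

For $n=1$ with the photon, one has $d\ge L+2$. Again $L\ge3$ gives $w\ge\frac92$, so $L=1$. Suppose that the operator is not diagonal, so that $r\ge1$ and $\nu\ge0$. If $d\ge4$, then $w\ge\frac92$. If $d=3$, there is no time derivative, so $\Theta$ requires $r\ge2$. Then $\nu\ge1$, and once more $w\ge\frac92$. The operator is therefore diagonal.

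Since the mesonic vertices conserve $L$, every pion line is a $P$ wave. Each vertex is by itself a cluster with at most three legs, all diagonal. This case includes all two- and three-loop graphs.

(b) {\it A static vertex has $n\ge2$.} Chiral symmetry requires $d\ge1$. For even $n$, the only term with $d=1$ is the Weinberg-Tomozawa interaction, which has $\nu=0$. Equation~(\ref{bound}) then leaves two possibilities:
\begin{equation}
n=2,\ \ \nu+d=1,\ \ w=3;\qquad\quad n=3,\ \ \nu=-1,\ \ d=1,\ \ w=\tfrac72 .
\end{equation}
All other vertices come from $H_0$. For $n=2$, the sum $L_1+L_2$ is even and at most $d\le2$. If both pions are $P$ waves, then $d=2$, the photon is absent, and $\nu=-1$. The operator is then diagonal, and the vertex has three diagonal legs.

Otherwise the vertex has exactly two pions of even $L$; for $n=3$ the waves are $S$, $S$, and $P$. An even-$L$ line can neither leave the graph nor end on another baryon vertex. These two pions are therefore joined to each other, directly or through the pion current, and we take the resulting loop as one cluster. For $n=2$ its legs are the baryon operator and possibly the photon, so invariance forces the operator to be $(0,0)$ or $(1,1)$. For $n=3$ its legs are an operator with $r=0$, a $P$-wave pion, and possibly the photon. The criterion holds in both cases.

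(c) {\it A mesonic vertex has $n\ge4$.} Equation~(\ref{bound}) requires $n=4$ and $w=3$. The rest of the graph is one vertex $g^{ia}\nabla^i\pi^a$ and at most a photon vertex of weight zero. One of the four pions leads to the baryon and one is outgoing, and both are $P$ waves. The other two are joined to each other, directly or through the pion current. This loop is a cluster whose legs are two $P$-wave pions and possibly the photon.

(d) {\it There is a recoil vertex.} Suppose first that it is one of the last two terms of Eq.~(\ref{H1}), which contain the photon. The anticommutator replaces ${\bf p}$ by $-\frac12{\bf k}-{\bf P}_\pi$. The ${\bf P}_\pi$ part gives a graph independent of $\hat{\bf k}$, which is a pure electric dipole and has no M1 projection. The ${\bf k}$ part vanishes in the $c_2$ term, since ${\bf k}\cdot\boldsymbol{\epsilon}=0$. In the $c_3$ term it is proportional to $\mu^{ia}h^i$, which was treated in (a). In particular, the nondiagonal operator $I^a$ never contributes.

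Apart from a constant, the first two terms of Eq.~(\ref{H1}) give the vertices
\begin{equation}
{\bf k}\cdot{\bf P}_\pi,\qquad {\bf k}\cdot{\bf Y},\qquad
{\bf P}_\pi\cdot{\bf P}_\pi,\qquad {\bf P}_\pi\cdot{\bf Y}, \label{four}
\end{equation}
where $Y^i\equiv g^{ia}\Pi^a(0)$. Each factor ${\bf P}_\pi$ or ${\bf Y}$ has two legs, of which exactly one is a pion of even $L$. This is so because ${\bf P}_\pi$ changes $L$ by one unit, and $\Pi^a(0)$ is an $S$ wave. Elsewhere in the graph, a line with $L\ne1$ can end only on the photon vertex.

For the first two vertices in Eq.~(\ref{four}), the single even-$L$ line must end on the photon vertex. We combine the two vertices into one cluster, which then holds all of the dependence on $\hat{\bf k}$. Apart from the photon, each vertex has at most two legs, and one leg of each is used by the line joining them. The cluster is left with the photon and at most two other legs. Each of those is a $P$-wave pion or an operator $g^{ia}$.

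The last two vertices in Eq.~(\ref{four}) do not contain ${\bf k}$. The M1 projection therefore acts on the photon vertex alone, the seagull drops out, and the pion current conserves $L$. The two even-$L$ legs of the recoil vertex must be joined to each other, directly or through the pion current. At most two of its four legs remain. If the pion current carries $L\ne1$, both of its lines end on the recoil vertex, and we put it in the same cluster. The legs are again at most two $P$-wave pions or operators $g^{ia}$, and possibly the photon.

In (b)--(d), each vertex not mentioned is a cluster of the kind found in (a). The four cases are exhaustive. Hence {\it the isovector M1 amplitude is symmetric through relative order $\xi^3$.}

\section{Linear Relations \label{sec:lin}}

We use the conventions of Ref.~\cite{CGLN}. For a pion of momentum ${\bf q}$ the amplitude is
\begin{equation}
{\cal F}=i\boldsymbol{\sigma}\!\cdot\!\boldsymbol{\epsilon}\,F_1
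+\boldsymbol{\sigma}\!\cdot\!\hat{\bf q}\;\boldsymbol{\sigma}\!\cdot\!{\bf h}\,F_2
+i\boldsymbol{\sigma}\!\cdot\!\hat{\bf k}\;\hat{\bf q}\!\cdot\!\boldsymbol{\epsilon}\,F_3
+i\boldsymbol{\sigma}\!\cdot\!\hat{\bf q}\;\hat{\bf q}\!\cdot\!\boldsymbol{\epsilon}\,F_4 ,
\end{equation}
and for pion isospin $a$ it decomposes as $\delta^{a3}{\cal F}^{(+)}+i\epsilon^{a3c}\tau^c{\cal F}^{(-)}+\tau^a{\cal F}^{(0)}$. The isovector amplitudes of definite total isospin are ${\cal F}^{1/2}={\cal F}^{(+)}+2{\cal F}^{(-)}$ and ${\cal F}^{3/2}={\cal F}^{(+)}-{\cal F}^{(-)}$. Define
\begin{equation}
U_L\equiv M^{(+)}_{L+}-M^{(+)}_{L-},\qquad
V_L\equiv(L+1)M^{(-)}_{L+}+L\,M^{(-)}_{L-}, \label{UV}
\end{equation}
and let $V^{(0)}_L$ be the isoscalar analogue of $V_L$. The quantities $U_L$ and $E^{(+)}_{L\pm}$ have $(J_t,I_t)=(1,0)$. The $V_L$ are the partial waves of $F_2^{(-)}$ and have $(J_t,I_t)=(0,1)$.

In this notation, the leading-order relations of Ref.~\cite{CDLM} state that $U_L$, $V_L$, $E^{(+)}_{L\pm}$, and the isoscalar multipoles are $O(1/N_c)$. Their next-to-leading order relation states that $V^{(0)}_L=O(1/N_c^2)$.

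We start with $L=1$. Let $s^{ij}=i\epsilon^{ijk}\sigma^k$ and $\tilde s^{ab}=i\epsilon^{abc}\tau^c$, where the pion has indices $ia$ and the photon has $jb$. With Kronecker deltas understood, the isovector M1 amplitude is $\hat q^ih^j$ times the tensor
\begin{equation}
C-U_1\,s+V_1\,\tilde s-D\,s\tilde s, \label{tensor}
\end{equation}
where $C=2M^{(+)}_{1+}+M^{(+)}_{1-}$ and $D=M^{(-)}_{1+}-M^{(-)}_{1-}$. Exchanging spin with isospin interchanges $s$ and $\tilde s$. The result of Sec.~\ref{sec:derive} therefore reads
\begin{equation}
M^{1/2}_{1+}-M^{3/2}_{1-}=U_1+V_1=O(1/N_c^4), \label{sum}
\end{equation}
which is Eq.~(\ref{main}). The amplitudes for the final states $\pi^0p$, $\pi^+n$, and $\pi^-p$ are ${\cal F}^{(0)}+{\cal F}^{(+)}$ and $\sqrt2\,[{\cal F}^{(0)}\pm{\cal F}^{(-)}]$. In terms of these channels,
\begin{equation}
M^{\pi^0p}_{1+}-M^{\pi^0p}_{1-}
=\frac{1}{2\sqrt2}\Bigl[3M^{\pi^-p}_{1+}-M^{\pi^+n}_{1+}-2M^{\pi^+n}_{1-}\Bigr]+O(1/N_c^4). \label{charge}
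\end{equation}
The isoscalar amplitudes cancel here, so it does not matter how the quark charges are continued in $N_c$.

The relation holds order by order at fixed ratios $\omega:m_\pi:\delta$. As usual, one must stay away from points where the series needs resummation, such as the $\pi\Delta$ threshold. The $s$-channel $\Delta$ pole is not such a point for Eq.~(\ref{sum}), because it occurs only in $P_{33}$.

The derivation used neither the photon mass shell nor the spin of the final baryon. Equation~(\ref{main}) thus holds also for electroproduction with $Q^2=O(\xi^2)$. It likewise holds for the $P$-wave M1 amplitudes of $\gamma N\to\pi\Delta$, if spins and isospins are coupled in the same order.

It is essential to take the sum in Eq.~(\ref{sum}). To see this, we compute the leading order. There $g^{ia}$ and $\mu^{ia}$ are both proportional to a rotation matrix $X^{ia}$, whose nucleon matrix element is $-\sigma^i\tau^a/3$~\cite{DJM}. One has $X^{ia}X^{jb}=\frac13\delta^{ij}\delta^{ab}+\frac12\epsilon^{ijk}\epsilon^{abc}X^{kc}$, plus a $(2,2)$ operator. Between nucleons this product is
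\begin{equation}
\tfrac13+\tfrac16s\tilde s=\tfrac19(1+s)(1+\tilde s)+\tfrac1{18}(2-s)(2-\tilde s).
\end{equation}
The first term on the right comes from an intermediate $N$, so the second comes from the $\Delta$. In the direct magnetic graphs they have denominators $-\omega$ and $\delta-\omega$. The crossed graphs follow by reversing the signs of $s$, $\tilde s$, and $\omega$. The total is
\begin{equation}
\frac{K}{\delta^2-\omega^2}\left[(4+s\tilde s)\,\delta-2(s+\tilde s)\,\frac{\delta^2}{\omega}\right],
\end{equation}
where $K\propto N_c\,qk$ is $O(\xi)$. Comparison with Eq.~(\ref{tensor}) gives, away from the pole and up to $O(\xi)$,
\begin{equation}
U_1=-V_1=\frac{\delta}{2\omega}\,C=\frac{2K\delta^2}{\omega(\delta^2-\omega^2)} . \label{LO}
\end{equation}
At fixed $\omega$ this is $O(1/N_c)$, in agreement with Ref.~\cite{CDLM}. For $\omega\sim\delta$ it is $O(1)$, so the relations $U_1=0$ and $V_1=0$ both fail.

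The only other leading M1 graph is one-pion exchange. It adds to $D$ a multiple of $\int_{-1}^1dx\,(1-x^2)/(\omega-qx)$, which contains a logarithm. Thus $C$, $U_1$, and $D$ are linearly independent functions of $\omega$. Equation~(\ref{sum}) is consequently the only relation with constant coefficients among the four isovector M1 amplitudes, even at leading order.

Nor can our assumptions yield a smaller correction. The vertex
\begin{equation}
F_\pi^{-1}\,{\bf S}\cdot\bigl(\boldsymbol{\nabla}\pi^a\times\partial_t{\bf B}^a\bigr) \label{contact}
\end{equation}
has a chirally invariant completion and respects parity and $\Theta$. With $\nu=0$ and $d=4$ it has weight $\frac92$. It contributes to $U_1$ and not to $V_1$, and its coefficient is free.

We turn to the other isovector multipoles, for which ordinary Feynman graphs are more convenient. Apart from external-leg corrections, graphs with $W\le\frac72$ are of two kinds. In the first, the photon and the outgoing pion are connected to the baryon by one exchanged pion. The baryon side is then an isovector pseudoscalar built from $\boldsymbol{\sigma}$, ${\bf k}$, and ${\bf q}$, so it is linear in $\boldsymbol{\sigma}$. These graphs have $J_t=I_t=1$ and do not contribute to $U_L$, $V_L$, or $E^{(+)}_{L\pm}$.

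In the second kind, the outgoing pion leaves from a baryon vertex. A static baryon propagator is independent of three-momentum, so $\hat{\bf q}$ enters only through gradients at that vertex or through a recoil vertex. Such graphs reach only $L\le2$, for the following reasons. A static vertex with $n=1$ and no photon has $L=1$, by case (a). With the photon it has $d\le4$, hence at most three derivatives, and parity makes the number of gradients even. A vertex with $n\ge2$ has $d\le2$. Finally, a recoil vertex is at most linear in $\hat{\bf q}$, as is an emission vertex from $H_0$. It follows that
\begin{equation}
U_L,\ V_L,\ E^{(+)}_{L\pm}=O(1/N_c^4)\qquad(L\ge3). \label{highL}
\end{equation}
This assigns a definite order to the familiar dominance of pion exchange in high partial waves.

For $W\le\frac32$, graphs of the second kind come from $H_0$. They contain no $D$ wave, and their $S$ wave is emitted by the seagull, which produces no $\pi^0$. Hence $U_2$, $V_2$, $E^{(+)}_{0+}$, and $E^{(+)}_{2\pm}$ are $O(1/N_c^2)$. Also $E^{(+)}_{1+}=O(1/N_c)$, since the leading $\pi^0$ amplitude is pure M1.

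At $W=\frac52$, a $D$ wave can arise in three ways. A contact term with $d=3$ has $\nu=-1$, and so has $J_t=I_t$. A crossed tree graph with a photon vertex from $H_1$ gives a $D$-wave term independent of $\hat{\bf k}$, which enters only $E_{2-}$. Lastly, the kinetic energy in the crossed magnetic graph gives $x\equiv\hat{\bf q}\cdot\hat{\bf k}$ times a symmetric M1 amplitude:
\begin{equation}
x\bigl[\alpha\,\hat{\bf q}\cdot{\bf h}-i\beta\,\boldsymbol{\sigma}\cdot(\hat{\bf q}\times{\bf h})\bigr],
\qquad\alpha^{(-)}+\beta^{(+)}=0 .
\end{equation}
This has $F_1=(\alpha+\beta)x^2$, $F_2=\alpha x$, and $F_3=-(\alpha+\beta)x$. In the multipole expansion~\cite{CGLN}, the same three coefficients are $\frac{15}2(2M_{2+}+E_{2+})$, $3(3M_{2+}+2M_{2-})$, and $15(E_{2+}-M_{2+})$. One finds $E_{2+}=0$, $3M_{2+}+2M_{2-}=\alpha/3$, and $M_{2+}-M_{2-}=\beta/6$. Therefore
\begin{equation}
2U_2+V_2=O(1/N_c^3),\qquad E^{(+)}_{2+}=O(1/N_c^3). \label{Dwave}
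\end{equation}

Last, consider the isoscalar photon. If it couples to half the baryon number, each quark carries charge $1/(2N_c)$, and its vertices obey $\nu\ge r$. Those with $w\le\frac72$ are of three types. Minimal substitution in $H_1$ gives vertices with $w\ge2$. The magnetic moment has $r\ge1$ and so also has $w\ge2$. Any other baryon vertex with pions needs a field strength and, by chiral symmetry, a further small factor. It then has $w\ge\frac72$, with equality only for $n=1$ and $j=t=1$. Higher baryon moments and the anomalous three-pion vertex have $w\ge4$.

All isoscalar multipoles are thus $O(1/N_c^2)$, and no graph with $W\le\frac72$ has a recoil vertex besides the photon vertex. The first type of vertex then gives a pure electric dipole, and the third gives $J_t=1$. Only the second, a pure M1, can contribute to $V^{(0)}_L$. At tree level it allows only an intermediate nucleon and yields $[\boldsymbol{\sigma}\cdot{\bf q},\boldsymbol{\sigma}\cdot{\bf h}]$, which has no spin-independent part. Hence
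\begin{equation}
V^{(0)}_1=O(1/N_c^3),\qquad V^{(0)}_L=O(1/N_c^4)\quad(L\ge2). \label{isosc}
\end{equation}
If the quark charges are held at $\frac23$ and $-\frac13$, as in Ref.~\cite{CDLM}, every isoscalar amplitude is multiplied by $N_c/3$. Table~\ref{tab} collects the results.

\begin{table}[ht]
\caption{The power $n$ for which each quantity is shown to be $O(1/N_c^n)$. The two columns refer to different limits. Isoscalar entries use fixed quark charges; those in parentheses use half the baryon number.}
\label{tab}
\begin{tabular}{lcc}
\hline\hline
Quantity & \ Fixed $\omega$, $m_\pi$~\cite{CDLM}\ \ & \ $\omega\sim m_\pi\sim\delta$\ \ \\ \hline
$U_1+V_1=M^{1/2}_{1+}-M^{3/2}_{1-}$ & 1 & 4\\
$U_L,\ V_L,\ E^{(+)}_{L\pm}\ \ (L\ge3)$ & 1 & 4\\
$2U_2+V_2,\ E^{(+)}_{2+}$ & 1 & 3\\
$U_2,\ V_2,\ E^{(+)}_{0+},\ E^{(+)}_{2-}$ & 1 & 2\\
$E^{(+)}_{1+}$ & 1 & 1\\
$U_1,\ V_1$ & 1 & 0\\
Isoscalar multipoles & 1 & 1 (2)\\
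$V^{(0)}_1$ & 2 & 2 (3)\\
$V^{(0)}_L\ \ (L\ge2)$ & 2 & 3 (4)\\ \hline\hline
\end{tabular}
\end{table}

\section{Experimental Tests \label{sec:exp}}

A test of Eq.~(\ref{charge}) needs multipoles for three charge channels. We perform no new fit and only combine published numbers. Hanstein, Drechsel, and Tiator~\cite{HDT} give threshold values from fixed-$t$ dispersion relations fitted to data at photon energies of 160--420~MeV. In units of $10^{-3}qk/m_{\pi^+}^3$, their Tables~II and III list
\begin{equation}
\begin{array}{c|rrr}
 & \pi^0p & \pi^+n & \pi^-p\\ \hline
M_{1+} & 7.07 & -9.6 & 11.2\\
M_{1-} & -3.91 & 6.1 & -8.3
\end{array}
\end{equation}
These entries give $C=9.9$, $U_1=9.6$, and $V_1=-9.6$. The two quantities that should be $O(1/N_c)$ at fixed energy are as large as the leading amplitude $C$. This is what Eq.~(\ref{LO}) predicts, since $\delta/2m_\pi\simeq1.06$. They cancel in the sum, and the two sides of Eq.~(\ref{main}) are
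\begin{equation}
M^{1/2}_{1+}=-8.2,\qquad M^{3/2}_{1-}=-8.2 .
\end{equation}
Equivalently, both sides of Eq.~(\ref{charge}) equal $11.0$. Reference~\cite{HDT} also quotes $10.82\pm0.26$ for the left side from the experimental analysis of Ref.~\cite{Berg}.

The expected size of the correction is about $1/81$, but the agreement should not be read as a test at that level. The charged and neutral pion masses differ by 3\%, and the dispersive values carry no quoted errors. They also receive large contributions from Born and $\Delta$ terms, which nearly obey the relation on their own. The comparison shows that a cancellation of the predicted kind takes place at threshold. We have not carried out a comparison across the resonance.

\section{Conclusions \label{sec:concl}}

When the pion mass and energy are of the order of the $\Delta$-$N$ splitting, the isovector multipoles $M^{1/2}_{1+}$ and $M^{3/2}_{1-}$ agree up to relative corrections of $O(1/N_c^4)$. This is three orders beyond the earlier isovector relations and two beyond the earlier isoscalar one. The isovector relations with $L\ge3$ reach the same order. Interactions that distinguish spin from isospin are present at lower orders, but the M1 amplitude sees them only through clusters with at most three legs, and these cannot tell the two apart.

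The gain is confined to energies small compared with the hadronic scale, but it also constrains the conventional expansion. Reexpanding a term of order $\xi^n$ in $\delta$ at fixed $\omega\sim m_\pi$ produces terms $\omega^b/N_c^a$ with $a+b=n$. The $1/N_c$ correction to Eq.~(\ref{main}) at fixed energy therefore begins at order $\omega^3$, although in $U_1$ and $V_1$ separately it begins at order $1/\omega$. In the region of the higher resonances we obtain no improvement on Ref.~\cite{CDLM}.

\appendix
\section{Threshold Amplitudes}

The criterion of Sec.~\ref{sec:derive} applies to each choice of intermediate baryons separately. It can therefore be checked against one-loop calculations that include only the nucleon. Let $y=m_\pi/m_N$, $g=g_{\pi NN}$, and ${\cal N}=e g q/(8\pi m_N^2)$. Let $\mu_p=1+\kappa_p$ and $\mu_n$ be the magnetic moments in nuclear magnetons.

For $\pi^0p$ at threshold, Ref.~\cite{BKM} gives $M_{1+}-M_{1-}=\frac12(P_1-P_2)$, with
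\begin{eqnarray}
P_1&=&{\cal N}\left\{\mu_p+y\left[-1-\frac{\kappa_p}2+\frac{g^2(10-3\pi)}{48\pi}\right]\right\},\\
P_2&=&{\cal N}\left\{-\mu_p+\frac y2\left[3+\kappa_p-\frac{g^2}{12\pi}\right]\right\}.
\end{eqnarray}
The isoscalar part follows from Eqs.~(24) and (25) of Ref.~\cite{FHLU}. Using $k=m_\pi(1-y/2)$ and the Goldberger-Treiman relation, to the same order one has
\begin{equation}
M^{(0)}_{1+}-M^{(0)}_{1-}={\cal N}\left[\frac{\mu_p+\mu_n}2\left(1-\frac y2\right)-\frac{3y}8\right].
\end{equation}
Subtracting this gives $U_1$, while Eqs.~(28) and (29) of Ref.~\cite{FHLU} give $V_1$:
\begin{eqnarray}
U_1&=&{\cal N}\left[+\frac{\mu_p-\mu_n}2\left(1-\frac y2\right)+\frac{(4-\pi)g^2y}{32\pi}-\frac{3y}8\right],\\
V_1&=&{\cal N}\left[-\frac{\mu_p-\mu_n}2\left(1-\frac y2\right)-\frac{(4-\pi)g^2y}{32\pi}+\frac y4\right].
\end{eqnarray}
Relative to the Kroll-Ruderman amplitude $eg/(8\pi m_N)$, the factor ${\cal N}$ is $O(\xi^2)$. In addition, $\mu_p-\mu_n\sim N_c^2$, $g^2\sim N_c^3$, and $y\sim\xi^2$. The magnetic term is thus $O(1)$, the loop is $O(\xi)$, and the recoil correction to the magnetic term is $O(\xi^2)$. All three cancel in the sum. The remainder is
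\begin{equation}
U_1+V_1=-\frac{eg}{8\pi m_N}\,\frac{q\,m_\pi}{8m_N^2},
\end{equation}
which is of relative order $\xi^4$, in agreement with Eq.~(\ref{sum}).

\begin{thebibliography}{99}

\bibitem{CDLM}
T.D.~Cohen, D.C.~Dakin, R.F.~Lebed, and D.R.~Martin, Phys.\ Rev.\ D {\bf 71}, 076010 (2005) [hep-ph/0412294].

\bibitem{MM}
M.P.~Mattis and M.~Mukerjee, Phys.\ Rev.\ Lett.\ {\bf 61}, 1344 (1988).

\bibitem{KM}
D.B.~Kaplan and A.V.~Manohar, Phys.\ Rev.\ C {\bf 56}, 76 (1997).

\bibitem{LY}
R.F.~Lebed and L.~Yu, Phys.\ Rev.\ D {\bf 80}, 076006 (2009) [arXiv:0905.0122].

\bibitem{CDLN}
T.D.~Cohen, D.C.~Dakin, A.~Nellore, and R.F.~Lebed, Phys.\ Rev.\ D {\bf 70}, 056004 (2004) [hep-ph/0403125].

\bibitem{CG}
A.~Calle Cord\'on and J.L.~Goity, Phys.\ Rev.\ D {\bf 87}, 016019 (2013) [arXiv:1210.2364].

\bibitem{ChewLow}
G.F.~Chew and F.E.~Low, Phys.\ Rev.\ {\bf 101}, 1570 (1956); {\bf 101}, 1579 (1956).

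\bibitem{CGLN}
G.F.~Chew, M.L.~Goldberger, F.E.~Low, and Y.~Nambu, Phys.\ Rev.\ {\bf 106}, 1345 (1957).

\bibitem{ES}
G.~Eckart and B.~Schwesinger, Nucl.\ Phys.\ {\bf A458}, 620 (1986).

\bibitem{CL}
T.D.~Cohen and R.F.~Lebed, Phys.\ Rev.\ D {\bf 74}, 056006 (2006) [hep-ph/0608038].

\bibitem{BKM}
V.~Bernard, N.~Kaiser, and U.-G.~Mei{\ss}ner, Z.\ Phys.\ C {\bf 70}, 483 (1996) [hep-ph/9411287].

\bibitem{FHLU}
H.W.~Fearing, T.R.~Hemmert, R.~Lewis, and C.~Unkmeir, Phys.\ Rev.\ C {\bf 62}, 054006 (2000) [hep-ph/0005213].

\bibitem{Jenkins}
E.~Jenkins, Phys.\ Rev.\ D {\bf 53}, 2625 (1996).

\bibitem{DJM}
R.F.~Dashen, E.~Jenkins, and A.V.~Manohar, Phys.\ Rev.\ D {\bf 49}, 4713 (1994); {\bf 51}, 3697 (1995).

\bibitem{LM}
M.~Luke and A.V.~Manohar, Phys.\ Lett.\ B {\bf 286}, 348 (1992).

\bibitem{LLP}
T.D.~Lee, F.E.~Low, and D.~Pines, Phys.\ Rev.\ {\bf 90}, 297 (1953).

\bibitem{reg}
The extra components add to ${\bf P}_\pi^2$ a product of two pion bilinears, each a rotational and isospin scalar. Each factor conserves $L$ and can be treated as a separate mesonic two-pion vertex, as in case (a).

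\bibitem{HDT}
O.~Hanstein, D.~Drechsel, and L.~Tiator, Phys.\ Lett.\ B {\bf 399}, 13 (1997) [nucl-th/9612057].

\bibitem{Berg}
J.C.~Bergstrom {\it et al.}, Phys.\ Rev.\ C {\bf 53}, R1052 (1996).

\end{thebibliography}
\end{document}
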